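\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The largest sumsets in a random set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dahia, Marciano and Souza \cite{dms} proved that a random subset of $\{1,\dots,n\}$ of density $\delta$ typically contains no sumset $A+B$ with $|A|,|B|\geq(3+o(1))\log_{1/\delta}n$. For fixed $\delta$ we determine the largest such sumset exactly. The size of its summands is concentrated on two explicit consecutive values, asymptotic to $2\log_{1/\delta}n$, and on a single value for $n$ in a set of density $1$. We also solve the problem for every fixed number $t\geq3$ of summands, where with high probability the answer is $\lceil\Lambda/t\rceil$, with $\Lambda$ the length of the longest arithmetic progression in the set. This gives the best bounds that random sets can give in the finite sumset problem of Kra, Moreira, Richter and Robertson \cite{kmrr}.
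\end{abstract}

\maketitle

\section{Introduction}

The sumset of sets $A_1,\dots,A_t$ of integers is the set of all sums $a_1+\dots+a_t$ with $a_i\in A_i$. Kra, Moreira, Richter and Robertson \cite[Section 4.3]{kmrr} asked how large a sumset one is sure to find in a dense subset of $[n]=\{1,\dots,n\}$. Fix $0<\delta<1$, and put
$$q=1/\delta,\qquad L=\log_qn.$$
Let $\phi_t(\delta,n)$ be the largest $k$ such that every subset of $[n]$ with at least $\delta n$ elements contains a sum of $t$ sets of $k$ integers. They conjectured that $\phi_2$ has order $\log n$, and suggested looking at random sets. Hern\'andez and Hetzel \cite{hh} showed that $\phi_t\geq(1-o(1))L^{1/(t-1)}$. Dahia, Marciano and Souza \cite{dms} completed the proof of the conjecture by showing that $\phi_2\leq(3+o(1))L$.

The latter bound comes from a random set. From now on $S$ denotes the random subset of $[n]$ which contains each element independently with probability $\delta$, and $\omega_t$ is the largest $k$ such that $S$ contains a sum of $t$ sets of $k$ integers. What is proved in \cite{dms} is that $\omega_2\leq(3+o(1))L$ with high probability. This leaves open the problem of finding the true value of $\omega_t$.

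The problem is a relative of that of finding the clique number of a random graph, which takes one of two values with high probability by a theorem of Bollob\'as and Erd\H{o}s \cite{be} and Matula \cite{matula}. It is made harder by the coincidences between sums. For the clique number of a random Cayley sum graph on a cyclic group, Green \cite{green} found the order of magnitude and Green and Morris \cite{gm} the leading constant; see \cite{cdm,li} for extensions. Joos, Larkin and Mattos \cite{jlm} recently found the thresholds for cliques and balanced complete bipartite graphs of size $o(\log n)$ in this model. By combining their counting result \cite[Theorem 2.1]{jlm} with \cite[Lemma 2.1]{dms} one can already lower the constant $3$ above to $2$. However, these estimates lose a factor $k^{\Theta(k)}$, and so they say nothing about the next term.

In this paper we determine $\omega_t$ for every fixed $t$. For two summands the answer is given in terms of
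$$\xi=\xi(n)=2\log_qn-2\log_q\log_qn+2\log_q(e/4)-\tfrac12.$$

\begin{theorem}\label{T:main}
For every $\epsilon>0$,
$$\lim_{n\to\infty}\PP\bigl(\lfloor\xi-\epsilon\rfloor\leq\omega_2\leq\lfloor\xi+\epsilon\rfloor\bigr)=1.$$
\end{theorem}

For $\epsilon<\frac12$ this leaves at most two values, and usually only one.

\begin{theorem}\label{T:onepoint}
There is a set $T\subset\mathbb{N}$ of natural density $1$ such that
$$\lim_{n\to\infty,\,n\in T}\PP\bigl(\omega_2=\lfloor\xi\rfloor\bigr)=1.$$
\end{theorem}

The sumsets which give the lower bound in Theorem~\ref{T:main} have no additive structure beyond the obvious one: all the sums $a+b$ are distinct. With three or more summands the opposite happens, and nothing does better than an arithmetic progression. Let $\Lambda$ be the length of the longest arithmetic progression in $S$.

\begin{theorem}\label{T:many}
For every fixed $t\geq3$,
$$\lim_{n\to\infty}\PP\bigl(\omega_t=\lceil\Lambda/t\rceil\bigr)=1.$$
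In particular, $\omega_t=(2/t+o(1))L$ with high probability.
\end{theorem}

Since $\PP(|S|\geq\delta n)\to\frac12$, we obtain the following bounds for the extremal problem.

\begin{corollary}\label{C:extremal}
We have $\phi_2(\delta,n)\leq\xi+o(1)$, and $\phi_t(\delta,n)\leq(2/t+o(1))L$ for $t\geq3$.
\end{corollary}

We do not determine $\phi_t$ itself. A factor of $2$ remains between the bounds for $\phi_2$, and a much larger gap remains for $t\geq3$. Our theorems show that these gaps cannot be narrowed by a better analysis of the typical set $S$.

Following Green \cite{green}, we treat sumsets separately according to their size. Call a sum of $t$ sets of size $k$ a \emph{$k$-sumset}. For a large constant $C$ we have
\begin{equation}\label{E:split}
\PP(\omega_t\geq k)\leq P_{\mathrm{small}}+P_{\mathrm{large}},
\end{equation}
where the two terms are the probabilities that $S$ contains a $k$-sumset with fewer than $Ck$ elements, and with at least $Ck$ elements, respectively. Roughly speaking, there are $n^{d+1}$ sumsets of dimension $d$, and one of size $m$ lies in $S$ with probability $n^{-m/L}$. In Section~\ref{S:dimension} we therefore compare size with dimension, starting from an inequality of Ruzsa \cite{ruzsa}. In Section~\ref{S:large} we dispose of most large sumsets by counting them.

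There are too many small sumsets for this to work. In Section~\ref{S:small} we construct instead a small family of large sets such that every small sumset contains one of them. Families of this kind were used by Mrazovi\'c \cite{mrazovic} in $\mathbb{F}_2^n$, and later in \cite{cdm,ap,dms}.

For two summands, the inequality between size and dimension has two cases of equality: the pair with $k^2$ distinct sums, and the pair in which $B$ is a translate of an unstructured set $A$. Both disappear from $S$ at $k=\xi+O(1)$, the second only half a unit before the first. The main new step is a stability result for this inequality, together with a count of the nearly extremal pairs that is precise enough to separate the two cases. This is done in Section~\ref{S:upper}. Section~\ref{S:lower} contains the lower bound, and Sections~\ref{S:onepoint} and~\ref{S:many} contain the proofs of Theorems~\ref{T:onepoint} and~\ref{T:many}.

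\section{Notation}\label{S:notation}

Implied constants may depend on $\delta$, on $t$, and on other parameters that have been declared fixed. We always assume that $k$ is large. For a finite subset $X$ of a real vector space, $\dim X$ is the dimension of its \emph{direction space}, the linear span of $X-X$.

By a \emph{tuple} (a \emph{pair}, if $t=2$) we mean a sequence $(A_1,\dots,A_t)$ of $k$-element sets of integers whose sumset lies in $[n]$. We identify tuples which differ by translations of the $A_i$ that add up to zero. The \emph{size} of the tuple is $m=|A_1+\dots+A_t|$. Its \emph{gaps} are the least element of the sumset and the $t(k-1)$ differences between consecutive elements of the sets $A_i$. Tuples correspond bijectively to sequences of $t(k-1)+1$ positive integers with sum at most $n$. If we label each $A_i$ in increasing order, then each sum $a_1+\dots+a_t$ is a linear form in the gaps. A system of $\rho$ independent linear equations determines $\rho$ of the gaps in terms of the others, so it is satisfied by at most
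\begin{equation}\label{E:gaps}
\binom{n}{t(k-1)+1-\rho}
\end{equation}
tuples.

Given a tuple, consider the space $\RR^{A_1}\oplus\dots\oplus\RR^{A_t}$ with basis $(e_{i,a})_{i\leq t,\,a\in A_i}$. A \emph{relation} is a vector $\sum_i(e_{i,a_i}-e_{i,a_i'})$ such that $\sum_ia_i=\sum_ia_i'$. Let $E$ be the quotient by the span of the relations, and let $\tA_i\subset E$ be the image of $\{e_{i,a}\colon a\in A_i\}$. This is the usual universal model (see \cite[Chapter 5]{tv}), adapted to several summands. There is a linear map $\ev\colon E\to\RR$ sending $e_{i,a}$ to $a$. By the definition of the relations, it maps $\sum_{i\in I}\tA_i$ bijectively onto $\sum_{i\in I}A_i$ for every nonempty $I\subset[t]$.

The \emph{dimension} of the tuple is $d=\dim(\tA_1+\dots+\tA_t)$. The relations span a space of dimension $t(k-1)-d$. The sum of the coordinates in $\RR^{A_1}$ is a well-defined linear form on $E$, and it equals $1$ on $\tA_1+\dots+\tA_t$. Hence the linear span of this set has dimension $d+1$.

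\section{Size and dimension}\label{S:dimension}

We use the following form of Fre\u{\i}man's lemma, due to Ruzsa \cite[Theorem 1]{ruzsa}.

\begin{theorem}[Ruzsa]\label{T:ruzsa}
If $X,Y$ are finite nonempty subsets of a real vector space and $|Y|\leq|X|$, then
$$|X+Y|\geq|X|+\sum_{i=1}^{|Y|-1}\min\bigl(\dim(X+Y),|X|-i\bigr).$$
\end{theorem}

It can be improved when $X$ has smaller dimension than $X+Y$.

\begin{lemma}\label{L:cosets}
Suppose that $|Y|\leq|X|$, $\dim X=\alpha$ and $\dim(X+Y)=\alpha+\beta$. Then
$$|X+Y|\geq(\beta+1)|X|+\sum_{i=1}^{|Y|-\beta-1}\min(\alpha,|X|-i)\geq(\beta+1)|X|+\alpha|Y|-\alpha(\alpha+\beta+1).$$
\end{lemma}

\begin{proof}
The cosets of the direction space of $X$ split $Y$ into nonempty parts $Y_1,\dots,Y_h$, where $h\geq\beta+1$. The sets $X+Y_j$ are disjoint and have dimension $\alpha$. Apply Theorem~\ref{T:ruzsa} to each of them. Since $\min(\alpha,|X|-i)$ is non-increasing in $i$, we get
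$$|X+Y|\geq h|X|+\sum_{i=1}^{|Y|-h}\min(\alpha,|X|-i).$$
The right hand side increases with $h$, which gives the first inequality. The second holds because at most $\alpha$ terms of the sum are smaller than $\alpha$.
\end{proof}

For two summands we get the next inequality. Its main term $2m\geq(d+2)k$ also follows from \cite[Lemma 2.2]{jlm}, where it is proved by orthogonal projections. We will need the other two terms.

\begin{proposition}\label{P:two}
Let $(A,B)$ be a pair of size $m$ and dimension $d$. Put $\alpha=\max(\dim\tA,\dim\tB)$ and $\beta=d-\alpha$. Then $0\leq\beta\leq\alpha\leq k-1$ and
$$2m\geq(d+2)k+\alpha(k-1-\alpha)+\beta(k-1-\beta).$$
\end{proposition}

\begin{proof}
We have $\beta\leq\alpha$ because $d\leq\dim\tA+\dim\tB$. By Lemma~\ref{L:cosets},
$$m\geq(\beta+1)k+\sum_{v=\beta+1}^{k-1}\min(\alpha,v)=(\alpha+\beta+1)k-\binom{\alpha+1}{2}-\binom{\beta+1}{2},$$
and this rearranges to the stated inequality.
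\end{proof}

With more summands, each dimension costs more.

\begin{proposition}\label{P:many}
Let $Z_1,\dots,Z_t$ be $k$-element subsets of a real vector space whose sum has dimension $d$. Suppose that $t\geq3$, or that at most one of the sets has dimension greater than $k^{0.9}$. Then
$$|Z_1+\dots+Z_t|\geq\bigl(1-O(k^{-0.1})\bigr)\bigl((t-1)d+1\bigr)k.$$
\end{proposition}

\begin{proof}
Suppose first that $Z_1,\dots,Z_{t-1}$ have dimension at most $k^{0.9}$. We use induction on $t$, the case $t=1$ being trivial. Let $X=Z_1+\dots+Z_{t-1}$, $\alpha=\dim X$ and $\beta=d-\alpha$, so that $1\leq\alpha\leq tk^{0.9}$. Lemma~\ref{L:cosets} gives
$$|X+Z_t|\geq(\beta+1)|X|+\alpha k-tk^{0.9}(d+1).$$
The claim follows from the induction hypothesis for $X$ and the inequality
\begin{equation}\label{E:algebra}
(\beta+1)\bigl((t-2)\alpha+1\bigr)+\alpha\geq(t-1)(\alpha+\beta)+1,
\end{equation}
in which the two sides differ by $(t-2)(\alpha-1)\beta$.

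In the remaining case $t\geq3$ and two of the sets, say $Z_1$ and $Z_2$, have dimension greater than $k^{0.9}$. Let $h=\lceil k^{0.7}\rceil$ and take any $Z_3'\subset Z_3$ of size $h$. Since $3h<k^{0.9}$, we can greedily choose $Z_1'\subset Z_1$ and $Z_2'\subset Z_2$ of size $h$ so that the direction spaces of $Z_1',Z_2',Z_3'$ are independent. Then $|Z_1'+Z_2'+Z_3'|=h^3\geq k^{2.1}$, which is enough because $d\leq tk$.
\end{proof}

\section{Large sumsets}\label{S:large}

In this section we count tuples of given size and dimension. Bounds of this type go back to Green \cite{green}, and versions for two summands appear in \cite{dms,jlm}.

We need one standard estimate. Suppose that $|X|,|Y|\geq k$ and $|X+Y|\leq Kk$. By Ruzsa's covering lemma, $X$ is covered by at most $K$ translates of $Y-Y$. By the Pl\"unnecke--Ruzsa inequality, $|uY-vY|\leq K^{u+v}|X|$ for all integers $u,v\geq0$ (see \cite{tv} for both results). Hence
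\begin{equation}\label{E:plunnecke}
|X+Y\pm Y|\leq K^6k.
\end{equation}

The first lemma says that the space $E$ has a short description. Indices are taken modulo $t$.

\begin{lemma}\label{L:skeleton}
Let $m\leq k^{3/2}$. For each tuple of size at most $m$ one can choose sets $C_i\subset\tA_i$ of size $O(\sqrt m)$ such that
$$\tA_i\subset C_i+C_{i+1}-C_{i+1}\qquad(1\leq i\leq t),$$
and such that, up to linear isomorphism, there are only $k^{O(\sqrt m)}$ possibilities for $(E,C_1,\dots,C_t)$.
\end{lemma}

We call $(E,C_1,\dots,C_t)$ the \emph{skeleton} of the tuple.

\begin{proof}
Take any $D_i\subset\tA_i$ of size $\lceil\sqrt m\rceil$. Let $T_i\subset\tA_i$ be maximal such that the sets $x+D_{i+1}$, $x\in T_i$, are disjoint. These sets lie in $\tA_i+\tA_{i+1}$, so $|T_i|\leq\sqrt m$. By maximality, $\tA_i\subset T_i+D_{i+1}-D_{i+1}$. Put $C_i=T_i\cup D_i$.

Let $V$ be the subspace of $\bigoplus_i\RR^{A_i}$ spanned by the basis vectors which correspond to elements of the sets $C_i$. Define a linear map $\psi\colon\bigoplus_i\RR^{A_i}\to V$ by fixing these basis vectors, and sending each of the others to a vector $x+y-z$ with the same image in $E$, where $x,y,z$ are basis vectors of $V$. Then $\psi$ is the identity on $V$ and does not change images in $E$. It follows that $V\to E$ is surjective, and that its kernel is spanned by the images of the relations under $\psi$. Each such image is a signed sum of at most $6t$ basis vectors of $V$, and $\dim V=O(\sqrt m)$ of them suffice to span the kernel. This leaves $k^{O(\sqrt m)}$ possibilities.
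\end{proof}

\begin{proposition}\label{P:count}
Let $j=t(k-1)-d$.
\begin{enumerate}
\item[(i)] There are at most $k^{2tj}\binom{n}{d+1}$ tuples of dimension $d$.
\item[(ii)] There are at most $n^{d+1}(2m/k)^{O(k)}$ tuples of dimension $d$ and size $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), choose $j$ independent relations, each in at most $k^{2t}$ ways in terms of the labels, and apply \eqref{E:gaps}. This also gives (ii) when $m>k^{3/2}$.

Suppose that $m\leq k^{3/2}$. There are $e^{o(k)}$ choices for the skeleton. The set $C_1+\dots+C_t$ spans a space of dimension at most $d+1$, and $\ev$ maps it into $[n]$. So there are at most $n^{d+1}$ choices for the restriction of $\ev$ to this set. The restriction determines the sets $\ev(C_i)\subset A_i$, up to translations that add up to zero. Finally, $A_i$ is a $k$-element subset of $\ev(C_i)+\ev(C_{i+1})-\ev(C_{i+1})$, which has at most $(m/k)^6k$ elements by \eqref{E:plunnecke}. This leaves $(2m/k)^{O(k)}$ choices.
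\end{proof}

\begin{corollary}\label{C:large}
For every $\eta>0$ the following holds if $C$ is large enough. With probability at least $1-e^{-k}$, the set $S$ does not contain the sumset of any tuple with
$$m\geq Ck\quad\text{and}\quad(d+1)L\leq(1-\eta)m.$$
\end{corollary}

\begin{proof}
For such $m$ and $d$ we have $n^{d+1}\delta^m\leq\delta^{\eta m}$. By Proposition~\ref{P:count}(ii), the expected number of these tuples with sumset in $S$ is at most
$$\sum_{m\geq Ck}tk\,(2m/k)^{O(k)}\delta^{\eta m},$$
which is at most $e^{-k}$ for large $C$.
\end{proof}

\section{Small sumsets}\label{S:small}

When $m=O(k)$, the factor $(2m/k)^{O(k)}$ above is as large as a power of $n$, and we cannot afford it. The following theorem removes it, at the price of replacing each sumset by a subset.

\begin{theorem}\label{T:family}
Fix $t\geq2$, $C\geq1$ and $0<\gamma\leq1/100$, and let $k$ be large enough. There are families $\FF_1,\dots,\FF_{d_0}$ of subsets of $[n]$, where $d_0=O(1)$, such that
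\begin{enumerate}
\item[(i)] $|\FF_d|\leq n^{d+1}\exp(k^{3/4})$,
\item[(ii)] $|F|\geq(1-4\gamma)\bigl((t-1)d+1\bigr)k$ for all $F\in\FF_d$,
\item[(iii)] the sumset of each tuple $(A_1,\dots,A_t)$ of size at most $Ck$ contains a set $F\in\bigcup_d\FF_d$ with $|F|\geq|A_1+\dots+A_{t-1}|+(1-4\gamma)k$.
\end{enumerate}
\end{theorem}

The set $F$ will be a part of the sumset of two small random samples, as in the work of Bollob\'as, Leader and Tiba \cite{blt} and its application in \cite{dms}. To show that it is large we use the triangle removal lemma of Ruzsa and Szemer\'edi \cite{rs}, in the manner of Kr\'al', Serra and Vena \cite{ksv}. Shao \cite{shao} applied removal to popular sums in a similar way.

\begin{theorem}[Triangle removal lemma]
For every $\zeta>0$ there is $\zeta'>0$ such that a graph with $N$ vertices and at most $\zeta'N^3$ triangles can be made triangle-free by deleting at most $\zeta N^2$ edges.
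\end{theorem}

\begin{lemma}\label{L:sample}
Fix $C\geq1$ and $0<\gamma<1$, and let $k$ be large enough. Let $X,Y$ be subsets of an abelian group with $|X|\geq|Y|=k$ and $|X+Y|\leq Ck$. Then there are sets $X',X''\subset X$ and $Y',Y''\subset Y$ such that
$$|X'|,|Y'|=O(k^{2/3}),\qquad|X''|\geq|X|-\gamma k,\qquad|Y''|=\lceil(1-\gamma)k\rceil,$$
and all but at most $\gamma k$ elements of $X''+Y''$ lie in $X'+Y'$.
\end{lemma}

\begin{proof}
Let $\theta>0$ be small in terms of $C$ and $\gamma$, and let $U$ be the set of elements of $X+Y$ with fewer than $\theta k$ representations. Form $X'$ and $Y'$ by keeping each element of $X$, and each element of $Y$, independently with probability $k^{-1/3}$. An element of $(X+Y)\setminus U$ is missing from $X'+Y'$ with probability at most $(1-k^{-2/3})^{\theta k}$. Hence there is an outcome with $|X'|,|Y'|=O(k^{2/3})$ and $(X+Y)\setminus U\subset X'+Y'$.

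Consider the tripartite graph whose parts are disjoint copies of $Y$, $Y+X$ and $Y+X+Y$. Join $v$ in the first part to $v+x$ in the second for each $x\in X$, join $v$ in the second part to $v+y$ in the third for each $y\in Y$, and join $v$ in the first part to $v+u$ in the third for each $u\in U$. Label these edges by $x$, $y$ and $u$, keeping the three kinds of labels separate. The graph has between $k$ and $3C^6k$ vertices by \eqref{E:plunnecke}, and at most $\theta Ck^3$ triangles. If $\theta$ is small enough, we can destroy all triangles by deleting at most $\gamma k^2/3$ edges.

Call a label \emph{bad} if at least $k/3$ edges with this label were deleted. There are at most $\gamma k$ bad labels. A solution of $x+y=u$ gives $k$ edge-disjoint triangles with labels $x,y,u$, so one of these three labels is bad. We may therefore take for $X''$ and $Y''$ sets of the required sizes which contain no bad label. Every element of $(X''+Y'')\cap U$ is then a bad label.
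\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:family}]
Consider a tuple of size at most $Ck$. Theorem~\ref{T:ruzsa}, applied to $\tA_i$ and $\tA_{i+1}$, shows that every $\tA_i$ has dimension $O(1)$. Apply Lemma~\ref{L:sample} to $X=\tA_1+\dots+\tA_{t-1}$ and $Y=\tA_t$. Let
$$d=\dim(X''+Y''),\qquad W=(X'+Y')\cap\operatorname{span}(X''+Y''),\qquad F=\ev(W).$$
Note that $1\leq d=O(1)$, and that $d$ may be smaller than the dimension of the tuple. We define $\FF_d$ to be the family of all sets $F$ which arise in this way with the given value of $d$.

The set $F$ lies in the sumset of the tuple, and $|F|=|W|\geq|X''+Y''|-\gamma k$. Property (iii) now follows from $|X''+Y''|\geq|X''|+|Y''|-1$.

For (ii), let $\alpha=\dim X''\geq1$ and $\beta=d-\alpha$. Since $\dim X\geq\alpha$, Proposition~\ref{P:many} applied to $\tA_1,\dots,\tA_{t-1}$ gives
$$|X''|\geq|X|-\gamma k\geq(1-2\gamma)\bigl((t-2)\alpha+1\bigr)k.$$
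We have $|Y''|\leq|X''|$, so Lemma~\ref{L:cosets} and \eqref{E:algebra} give
$$|X''+Y''|\geq(1-2\gamma)\bigl((t-1)d+1\bigr)k-O(1),$$
and (ii) follows.

For (i), first choose the skeleton, in $k^{O(\sqrt k)}$ ways. Every element of $X$ or $Y$ is a signed sum of $O(1)$ elements of the sets $C_i$, so there are $k^{O(k^{2/3})}$ choices for $X'$ and $Y'$. The set $W$ is the intersection of $X'+Y'$ with the span of at most $d+1$ elements of $W$, and these can be chosen in $k^{O(1)}$ ways. The values of $\ev$ at these elements lie in $[n]$ and determine $F$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{T:main}}\label{S:upper}

In this section and the next, $t=2$. There are $\binom{n}{2k-1}$ pairs, and we put
$$\mu_k=\binom{n}{2k-1}\delta^{k^2}.$$
Suppose that $k=\xi+O(1)$. Then $k=(2+o(1))L$, so $\delta^k=n^{-2+o(1)}$ and $2\log_q(en/2k)=\xi+\frac12+o(1)$. By Stirling's formula,
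\begin{equation}\label{E:mu}
\log_q\mu_k=(2k-1)\log_q\frac{en}{2k}-k^2+O(\log k)=k\bigl(\xi-k+o(1)\bigr).
\end{equation}

Let $k=\lfloor\xi+\epsilon\rfloor+1$, so that $\mu_k\to0$. We must show that both terms in \eqref{E:split} tend to zero. Whatever the constant $C$ is, Theorem~\ref{T:family} with $\gamma=1/100$ gives
$$P_{\mathrm{small}}\leq\sum_{d=1}^{d_0}n^{d+1+o(1)}\delta^{0.96(d+1)k}=o(1).$$

Let $\eta>0$ be a small absolute constant, and call a pair \emph{tight} if
$$2m<(d+1)k+\eta m.$$
A pair which is not tight satisfies $(d+1)L\leq(1-\eta/3)m$. Corollary~\ref{C:large} deals with these pairs once $C$ is large enough, so it remains to consider the tight ones. We begin with their structure.

\begin{proposition}\label{P:stability}
If $\eta$ is small enough, then every tight pair $(A,B)$ has one of the following properties.
\begin{enumerate}
\item[(a)] The number $j=2k-2-d$ satisfies $j\leq6\eta k$ and $m\geq k^2-\binom{j+1}{2}$.
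\item[(b)] For some $z\in\tB-\tA$, the set $\tA\cap(\tB-z)$ contains at least $0.99k$ affinely independent points.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof the implied constants are absolute. With $\alpha$ and $\beta$ as in Proposition~\ref{P:two}, we have
$$\alpha(k-1-\alpha)+\beta(k-1-\beta)<\eta m.$$
Tightness gives $m\leq(d+1)k\leq3\alpha k$, so $k-1-\alpha\leq3\eta k$. Since $m\leq k^2$, we also have $k-1-\beta\leq3\eta k$ or $\beta\leq3\eta k$.

In the first case put $u=k-1-\alpha$ and $v=k-1-\beta$. Then $j=u+v\leq6\eta k$, and Proposition~\ref{P:two} reads
$$2m\geq2k^2-u(u+1)-v(v+1)\geq2k^2-j(j+1).$$
Thus (a) holds.

In the second case $d+1\leq(1+3\eta)k$, and tightness gives $m\leq(\frac12+O(\eta))k^2$. Property (b) is symmetric in $A$ and $B$, so we may assume that $\dim\tA=\alpha$. Let $X\subset\tA$ be affinely independent with $|X|\geq(1-3\eta)k$. For $p\in X+\tB$, let $\nu(p)$ be the number of representations of $p$. Let $H$ be the graph on $\tB$ in which distinct points are adjacent if their difference lies in $X-X$. The nonzero differences of elements of $X$ are distinct, so
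$$\sum_p\nu(p)=|X|k,\qquad\sum_p\binom{\nu(p)}{2}=e(H)\leq\binom k2.$$
In particular $\sum_p\nu(p)^2\leq2k^2$. The sums have at most $m$ terms, and therefore
\begin{equation}\label{E:variance}
\sum_p(\nu(p)-2)^2\leq2k^2-4|X|k+4m=O(\eta)k^2.
\end{equation}
Also $e(H)\geq\sum_p(\nu(p)-1)\geq|X|k-m$, so $H$ has only $O(\eta)k^2$ non-edges.

Choose a vertex $y_0$ with $O(\eta)k$ non-neighbours, and then a neighbour $y_1$ of $y_0$ with $O(\eta)k$ non-neighbours. Each neighbour of $y_0$ is uniquely of the form $y_0+x-x'$ with distinct $x,x'\in X$. Call $x$ its \emph{head} and $x'$ its \emph{tail}. By affine independence, two neighbours of $y_0$ can be adjacent only if they have the same head or the same tail.

Let $N_1$ and $N_2$ be the sets of neighbours of $y_0$, other than $y_1$, which have the same head as $y_1$, and the same tail as $y_1$, respectively. These sets are disjoint, they cover all but $O(\eta)k$ vertices, and there is no edge between them. Hence $|N_1||N_2|=O(\eta)k^2$, and one of them has $(1-O(\eta))k$ elements.

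Write $y_1=y_0+x_1-x_1'$. Every element of $N_1$ gives a representation of $y_0+x_1$, so $|N_1|=O(\sqrt\eta)k$ by \eqref{E:variance}. Thus $N_2$ is the large set. It is contained in $X+z$, where $z=y_0-x_1'$, and (b) follows.
\end{proof}

By Proposition~\ref{P:count}(i), the expected number of pairs of type (a) with sumset in $S$ is at most
$$\sum_{0\leq j\leq6\eta k}k^{4j}\binom{n}{2k-1-j}\delta^{k^2-\binom{j+1}{2}}\leq\mu_k\sum_{0\leq j\leq6\eta k}\left(\frac{3k^5q^{(j+1)/2}}{n}\right)^j.$$
Here $q^{(j+1)/2}\leq n^{7\eta}$, so this is $(1+o(1))\mu_k=o(1)$. The next proposition therefore finishes the proof of the upper bound.

\begin{proposition}\label{P:symmetric}
With high probability, $S$ does not contain the sumset of any pair of type \textup{(b)}.
\end{proposition}

\begin{proof}
Consider such a pair, and put
$$I=\tA\cap(\tB-z),\qquad Z=\tA\cup(\tB-z).$$
Let $X$ be a maximal affinely independent subset of $I$. Write $|I|=k-i$ and $|X|=k-s$, so that $0\leq i\leq s\leq k/100$ and $|Z\setminus X|=s+i$.

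We first bound $m$ from below. The set $\tA+\tB-z$ contains $X+X$, which has $\binom{k-s+1}{2}$ elements. It also contains $y+X$ for every $y\in Z\setminus X$. Two of these translates share at most one point. Each of them also meets $X+X$ in at most one point. Indeed, if $y+x=x'+x''$ with $x,x',x''\in X$, then $x\notin\{x',x''\}$, so $x$ is the only point of $X$ at which $y$ has a negative barycentric coordinate. Hence
\begin{equation}\label{E:extra}
m\geq\binom{k-s+1}{2}+(s+i)(k-s-1)-\binom{s+i}{2}\geq\binom{k-s+1}{2}+0.97(s+i)k.
\end{equation}

Next we count the sumsets with given $s$ and $i$. For $y\in Z$ put $\pi(y)=2\ev(y)+\ev(z)$. Then
$$A+B=\bigl\{\tfrac12(\pi(y)+\pi(y'))\colon y\in\tA,\ y'\in\tB-z\bigr\}.$$
The set $\pi(X)$ consists of $k-s$ elements of $[n]$ of the same parity, so it can be chosen in at most $2\binom{\lceil n/2\rceil}{k-s}$ ways. Label the points of $X$ in increasing order of $\pi$, and the other $s+i$ points of $Z$ arbitrarily. There are at most $3^{s+i}$ ways to specify which of the latter lie in $\tA$ and which lie in $\tB-z$.

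Regard the values of $\pi$ on $Z\setminus X$ as unknowns. Each has at most $n$ possible values, because $\frac12(\pi(y)+\pi(x))\in[n]$ for $y\in Z$ and $x\in X$. Each relation of the pair gives an equation
$$\pi(y_1)+\pi(y_1')=\pi(y_2)+\pi(y_2'),\qquad y_1,y_2\in\tA,\quad y_1',y_2'\in\tB-z.$$
We claim that this system leaves at most $2i$ of the unknowns free. A solution of the corresponding homogeneous system is a function $g\colon Z\to\RR$ which vanishes on $X$ and satisfies all these equations. By the definition of $E$, there is then a linear form $G$ on $E$ with $G(y)=g(y)$ for $y\in\tA$ and $G(y)=g(y-z)$ for $y\in\tB$. Taking $x\in X$, we get $G(z)=G(x+z)-G(x)=0$, and so $G=g$ on $Z$. Since $I$ lies in the affine span of $X$, the function $g$ vanishes on $I$. As $|Z\setminus I|=2i$, the claim follows.

Thus $\pi$ is determined by $\pi(X)$, by at most $s+i$ equations, and by the values of at most $2i$ unknowns. The number of sumsets with given $s$ and $i$ is therefore at most
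\begin{equation}\label{E:symcount}
2\binom{\lceil n/2\rceil}{k-s}k^{O(s)}n^{2i}.
\end{equation}

Put $\sigma_h=\binom{\lceil n/2\rceil}{h}\delta^{\binom{h+1}{2}}$. For $h\leq k$ we have $\sigma_{h-1}/\sigma_h\leq3kq^k/n=n^{1+o(1)}$, and so $\sigma_{k-s}\leq\sigma_kn^{1.1s}$. Also $\delta^{0.97k}\leq n^{-1.9}$. By \eqref{E:extra} and \eqref{E:symcount}, the probability that $S$ contains one of our sumsets is at most
$$2\sigma_k\sum_{0\leq i\leq s\leq k/100}k^{O(s)}n^{1.1s+2i-1.9(s+i)}\leq2\sigma_k\sum_{s\geq0}k^{O(s)}n^{-0.7s}=O(\sigma_k).$$
Finally,
$$\frac{\sigma_k^2}{\mu_k}\leq(1+o(1))\,n\delta^k\,\frac{(2k-1)!}{4^k\,k!^2}\leq n^{-1+o(1)},$$
so $\sigma_k\to0$.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{T:main}}\label{S:lower}

We use the second moment method. Let $k=\lfloor\xi-\epsilon\rfloor$. By \eqref{E:mu}, $\mu_k\geq q^{(\epsilon-o(1))k}$.

Call a pair $(A,B)$ \emph{generic} if
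$$a_1+a_2+b_1+b_2=a_3+a_4+b_3+b_4\qquad(a_i\in A,\ b_i\in B)$$
holds only when $\{a_1,a_2\}=\{a_3,a_4\}$ and $\{b_1,b_2\}=\{b_3,b_4\}$ as multisets. A generic pair has size $k^2$. By \eqref{E:gaps}, at most $k^8\binom{n}{2k-2}$ pairs are not generic. Hence the number $M$ of generic pairs with sumset in $S$ satisfies $\EE M=(1-o(1))\mu_k$.

Fix a generic pair $(A,B)$. For any generic pair $(A',B')$, let $\Gamma$ be the bipartite graph with parts $A'$ and $B'$ in which $a'$ and $b'$ are adjacent if $a'+b'\in A+B$. The two sumsets have exactly $e(\Gamma)$ elements in common. We will show that
\begin{equation}\label{E:second}
\sum_{(A',B')\colon e(\Gamma)\geq1}\delta^{k^2-e(\Gamma)}=o(\mu_k),
\end{equation}
uniformly in $(A,B)$. This gives $\operatorname{Var}M=o((\EE M)^2)$, and so $M>0$ with high probability.

Consider first the terms with $e(\Gamma)\leq0.99k^2$. Let $\rho\geq1$ be the number of edges in a spanning forest of $\Gamma$. The forest and the sums on its edges can be chosen in at most $k^{4\rho}$ ways, and they impose $\rho$ independent equations. By \eqref{E:gaps}, there are at most $(3k^5/n)^\rho\binom{n}{2k-1}$ pairs with a given $\rho$.

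A connected bipartite graph with $\rho+1$ vertices has at most $(\rho+1)^2/4\leq\rho(\rho+3)/4$ edges. Summing over components, we get $e(\Gamma)\leq\rho(\rho+3)/4$. Using this bound when $\rho\leq1.99k$, and $e(\Gamma)\leq0.99k^2$ otherwise, we find that $e(\Gamma)\leq0.498k\rho$. Since $q^{0.498k}=n^{0.996+o(1)}$, these terms contribute at most
$$\mu_k\sum_{\rho\geq1}\left(\frac{3k^5q^{0.498k}}{n}\right)^\rho=o(\mu_k).$$

Now suppose that $\Delta=k^2-e(\Gamma)<k^2/100$. Here we cannot afford a factor $k^{4\rho}$, so we show that most of $(A',B')$ is copied from $(A,B)$. Call a vertex of $\Gamma$ \emph{heavy} if its degree is at least $0.9k$. At most $10\Delta/k$ vertices on each side are not heavy. Choose $a'\in A'$ with at most $\Delta/k$ non-neighbours in $B'$, and let $B''$ be the set of its heavy neighbours. Then choose $b'\in B''$ with at most $2\Delta/k$ non-neighbours in $A'$, and let $A''$ be the set of its heavy neighbours. We have
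$$|B'\setminus B''|\leq11\Delta/k,\qquad|A'\setminus A''|\leq12\Delta/k.$$

Identify $A+B$ with the grid $A\times B$. Two distinct elements $b_1',b_2'\in B''$ have a common neighbour $a''\neq a'$, and
$$(a'+b_1')+(a''+b_2')=(a'+b_2')+(a''+b_1')$$
is an equation between four distinct elements of $A+B$. Since $(A,B)$ is generic, $a'+b_1'$ and $a'+b_2'$ lie in the same row or in the same column. This holds for any two elements of $a'+B''$, so the whole set lies in a single row or column. The same is true of $A''+b'$. Hence there are $k^{O(1+\Delta/k)}$ possibilities for these two sets and the sum $a'+b'$. Once we translate the pair so that $a'=0$, these data determine $A''$ and $B''$.

At most $23\Delta/k$ vertices remain. One which has a neighbour in $A''$ or $B''$ has at most $k^3$ possible values. Any other has at most $n$ possible values, and it is incident to at least $0.88k$ non-edges ending in $A''$ or $B''$. So there are at most $1.2\Delta/k$ vertices of the second kind. Since $\delta^\Delta=n^{-(2+o(1))\Delta/k}$, the remaining terms of \eqref{E:second} contribute at most
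$$\sum_{0\leq\Delta<k^2/100}k^{O(1+\Delta/k)}n^{1.2\Delta/k}\delta^\Delta=k^{O(1)}=o(\mu_k).$$
This proves \eqref{E:second}, and completes the proof of Theorem~\ref{T:main}.

\section{One-point concentration}\label{S:onepoint}

The two values in Theorem~\ref{T:main} agree unless $\xi$ is close to an integer, and it remains to check that this is rare.

\begin{proof}[Proof of Theorem~\ref{T:onepoint}]
Theorem~\ref{T:main} remains true with $\epsilon=\epsilon(n)$, provided that $\epsilon(n)\to0$ slowly enough. Let $T$ be the set of those $n$ for which the distance from $\xi(n)$ to $\ZZ$ exceeds $\epsilon(n)$. For $n\in T$ both bounds in that theorem equal $\lfloor\xi\rfloor$.

Regard $\xi$ as a function of a real variable. Then $x\xi'(x)\to2/\ln q$ as $x\to\infty$. So for large integers $j$ the solutions $x_j$ of $\xi(x_j)=j$ grow geometrically, and for fixed $0<\epsilon<\frac12$ the set $\{x\colon|\xi(x)-j|\leq\epsilon\}$ is an interval of length $O(\epsilon x_j)$ around $x_j$. The integers in these intervals have upper density $O(\epsilon)$, and they include all but finitely many elements of $\mathbb{N}\setminus T$. As $\epsilon$ is arbitrary, $T$ has density $1$.
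\end{proof}

\section{Three or more summands}\label{S:many}

To prove Theorem~\ref{T:many}, we show that every sumset in $S$ whose summands have nearly the largest possible size contains a long progression. We use the $3k-4$ theorem for distinct summands. Its last assertion is due to Bardaji and Grynkiewicz \cite{bg}; see \cite[Theorem 7.1]{grynkiewicz} for the whole statement and its history.

\begin{theorem}\label{T:3k4}
Let $A,B\subset\ZZ$ satisfy $|A|=|B|=k$ and $|A+B|=2k-1+r\leq3k-4$. Then $A$ and $B$ are contained in arithmetic progressions of length at most $k+r$ with the same difference, and $A+B$ contains an arithmetic progression of length $2k-1$ with that difference.
\end{theorem}

We also need the well-known fact that $\Lambda=(2+o(1))L$ with high probability; see \cite{byz} for much finer results. We recall the argument. The upper bound holds because $[n]$ contains at most $n^2$ progressions of a given length. For the lower bound let $h=\lfloor(2-\epsilon)L\rfloor$. There are at least $n^2/3h$ progressions of length $h$, so the expected number of them in $S$ is at least $n^2\delta^h/3h\geq n^\epsilon/3h$. Each shares exactly one point with at most $h^2n$ progressions, and two or more points with at most $h^4$. Since $h^2n\delta^{h-1}+h^4=o(n^2\delta^h/h)$, Chebyshev's inequality gives $\Lambda\geq h$ with high probability.

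\begin{proof}[Proof of Theorem~\ref{T:many}]
A progression of length $t(k-1)+1$ is a sum of $t$ progressions of length $k$, so $\omega_t\geq\lceil\Lambda/t\rceil$. Let $\gamma=1/100$. We claim that with high probability, for every $k$ in the range
\begin{equation}\label{E:range}
\frac2t\left(1-\frac{\gamma}{2t}\right)L\leq k\leq L,
\end{equation}
every $k$-sumset in $S$ contains a progression of length $t(k-1)+1$. This suffices, since $k=\lceil\Lambda/t\rceil+1$ lies in this range with high probability and satisfies $t(k-1)+1>\Lambda$.

Fix $k$ as in \eqref{E:range}. All the exceptional events below have probability $n^{-\Omega(1)}$, so we may take a union bound over $k$.

By Proposition~\ref{P:many}, a tuple of size $m\geq Ck$ and dimension $d$ satisfies
$$(d+1)k\leq\left(\frac{1+o(1)}{t-1}+\frac1C\right)m.$$
Since $t/(2(t-1))\leq3/4$, it follows from \eqref{E:range} that $(d+1)L\leq0.9m$ when $C$ is large. By Corollary~\ref{C:large}, we may assume that every $k$-sumset in $S$ has fewer than $Ck$ elements.

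Take the families from Theorem~\ref{T:family}. If $d\geq2$, then
$$\frac2t\cdot\frac{(t-1)d+1}{d+1}\geq\frac{2(2t-1)}{3t}\geq\frac{10}{9},$$
so every $F\in\FF_d$ has at least $1.05(d+1)L$ elements. If $F\in\FF_1$ has at least $(t+\gamma)k$ elements, then $|F|\geq(2+\gamma/2t)L$. Since $|\FF_d|\leq n^{d+1+o(1)}$, we may assume that $S$ contains no set of either kind.

Now let $A_1+\dots+A_t\subset S$ be a $k$-sumset. By Theorem~\ref{T:family}(iii),
$$|A_1+\dots+A_{t-1}|\leq(t-1+5\gamma)k,$$
and by reordering the same holds for any $t-1$ of the summands. Adding a summand increases the size of a sumset by at least $k-1$. Hence
$$|A_1+A_j|\leq(2+5\gamma)k+t\leq2.1k\qquad(2\leq j\leq t).$$

Apply Theorem~\ref{T:3k4} to $A_1$ and $A_j$. The set $A_1$ occupies more than two thirds of the progression containing it, so the common difference is the least difference $u$ between two elements of $A_1$. In particular it does not depend on $j$. Consecutive elements of each $A_j$ thus differ by multiples of $u$ not exceeding $ku$. So if $P$ is a progression with difference $u$ and length at least $k$, then $P+A_j$ is a progression with difference $u$ and length at least $|P|+k-1$. Starting from the progression of length $2k-1$ in $A_1+A_2$ and adding $A_3,\dots,A_t$ in turn, we obtain a progression of length at least $t(k-1)+1$ in $A_1+\dots+A_t$.
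\end{proof}

\end{document}
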